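# Maximal potentials for the eigenvalues of Schrödinger operators on spheres and balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi and Moukadem showed that critical potentials of Schrödinger eigenvalues, under a mean value constraint, come from harmonic maps into spheres. We complete their criterion and determine the global maximizers in several open cases. We find the maximizer of $\lambda_3$ on $S^m$ and of the Neumann eigenvalue $\lambda_2$ over domains in $\mathbb R^m$, for $3\le m\le6$. This answers two questions of Vinokurov. On high-dimensional spheres we show that constant potentials maximize higher eigenvalues, and we complete the solution of the problem for the first $m+3$ eigenvalues.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold. For $q\in L^\infty(M)$ let $\lambda_1(q)<\lambda_2(q)\le\cdots$ be the eigenvalues of $-\Delta+q$, with Neumann conditions if $\partial M\ne\emptyset$. Integrals written without a measure use the **normalized** volume. Put
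$$\bar q=\int q,\qquad \mathcal E(u)=\int|du|^2,\qquad \Lambda_i(M)=\sup_q\,(\lambda_i(q)-\bar q).$$

The main theorem of El Soufi and Moukadem [EM, Theorem 1.3] states the following. If $q$ is critical for $\lambda_i$ among potentials of given mean, then there are $\lambda_i$-eigenfunctions with $\sum f_l^2=1$. Thus $u=(f_l)$ is a harmonic map into a sphere and $q=\lambda_i(q)-|du|^2$. The converse holds if $\lambda_i(q)$ is first or last in its cluster of equal eigenvalues. This first-order criterion does not say which potentials are maximal.

### Previously known results

For closed $M$, the number $\operatorname{Vol}(M)\Lambda_{k+1}(M)$ is the invariant $\mathcal V_k$ of Karpukhin and Stern [KS].

* **Existence.** Maximizers exist for $i=2$ in dimensions 3 to 5 [KS]. Vinokurov [V1] proved existence for all $i$ in all dimensions $m\ge3$. His maximizers are smooth for $m\le6$ and may be unbounded for $m\ge7$. See [V3] for manifolds with boundary.
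* **Spheres.** One has $\Lambda_i(S^2)=2(i-1)$ [KNPP], and $\Lambda_2(S^m)=m$ is attained by constants [EI]. For $3\le i\le m$ and $n=m+3-i$, Vinokurov [V1] proved
$$\Lambda_i(S^m)\le\frac{(m-1)(n-1)}{n-2}.\tag{1}$$
This is sharp exactly when $i\le m-4$. He asks [V1, §1.2] which harmonic maps realize $\Lambda_3(S^m)$ for $3\le m\le6$.
* **Euclidean domains.** Let $\mathbb B\subset\mathbb R^m$ be the unit ball. For a finite nonatomic measure $\mu\neq0$ on $\overline\Omega$, let $\nu_1(\Omega,\mu)$ be the infimum of $\int_\Omega|d\phi|^2dx/\int\phi^2d\mu$ over $\phi\in H^1\cap C(\overline\Omega)$ with $\int\phi\,d\mu=0$. Vinokurov [V2] proved that $\nu_1(\Omega,\mu)\mu(\overline\Omega)\le\frac{m(m-1)}{m-2}|\mathbb B|$ if $|\Omega|=|\mathbb B|$. This is sharp exactly when $m\ge7$. He asks [V2, §1.1] whether the ball is optimal for $3\le m\le6$.

### New results

Write points of $S^m$ as $(\operatorname{sech}s\;\omega,\tanh s)$ with $s\in\mathbb R$ and $\omega\in S^{m-1}$. For $3\le m\le6$, Bizoń and Chmaj [BC] found a harmonic map $S^m\to S^m$ of degree zero,
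$$U=(\sin f(s)\,\omega,\ \cos f(s)).$$
Here $f$ is even and decreases on $[0,\infty)$ from $f(0)\in(\pi/2,\pi)$ to $0$. We construct it in §3.

**Theorem A.** *Let $3\le m\le6$. Every $q\in L^\infty(S^m)$ satisfies*
$$\lambda_3(q)\le\bar q+\mathcal E(U).$$
*Equality holds if and only if $q=\mathrm{const}-|dU|^2$ after a rotation. Up to rotations of the domain and linear isometric embeddings of the target, $U$ is the only smooth harmonic map realizing $\Lambda_3(S^m)$.*

In the same dimensions there is a smooth harmonic map $\Phi=(\sin F\,\frac{x}{|x|},\cos F)$ from $\mathbb B$ to $S^m$, of the type studied by Jäger and Kaul [JK]. Its radial profile $F$ increases from $0$ to its first maximum $\alpha_m\in(\pi/2,\pi)$, which is reached at $|x|=1$. Put
$$C_m=\frac{m(m-1)}{m-2}\sin^2\alpha_m.$$

**Theorem B.** *Let $3\le m\le6$, and let $\Omega\subset\mathbb R^m$ be bounded and open with $|\Omega|=|\mathbb B|$.*

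1. *If $\Omega$ is connected and Lipschitz, then $\lambda_2(q)\le\bar q+C_m$. Equality holds if and only if, after a translation, $\Omega=\mathbb B$ and $q=\mathrm{const}-|d\Phi|^2$.*
2. *For every nonatomic $\mu$, one has $\nu_1(\Omega,\mu)\mu(\overline\Omega)\le C_m|\mathbb B|$. Equality holds for $(\mathbb B,|d\Phi|^2dx)$.*
3. *For Lipschitz domains of any volume, the first nonzero Steklov eigenvalue satisfies $\sigma_1(\Omega)\,|\partial\Omega|\,|\Omega|^{(2-m)/m}\le C_m|\mathbb B|^{2/m}$. The constant is sharp.*

By [EM, Corollary 1.2], constant potentials on $S^m$ are critical for the first eigenvalue of each cluster. In high dimensions they are global maximizers.

**Theorem C.** *For every $L\ge2$ there is $m(L)$ with the following property. Let $m\ge m(L)$, and let $k=\binom{m+L-1}{m}+\binom{m+L-2}{m}$ be the number of eigenvalues of $-\Delta$ on $S^m$ below $L(L+m-1)$. Then every $q\in L^\infty(S^m)$ satisfies*
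$$\lambda_{k+1}(q)\le\bar q+L(L+m-1),$$
*with equality if and only if $q$ is constant.*

On $S^2$ this inequality fails for every $L\ge2$, by [KNPP].

Next write points of $S^m\subset\mathbb R^n\times\mathbb R^j$ as $(x,y)=(\cos\theta\,\hat x,\sin\theta\,\hat y)$, where $|\hat x|=|\hat y|=1$. Let $\mathrm{Ver}$ be the quadratic Veronese map of $S^{j-1}$ into a unit sphere, so that $|d\mathrm{Ver}|^2=2j$. Let
$$J=(\cos h(\theta)\,\hat x,\ \sin h(\theta)\,\mathrm{Ver}(\hat y)),\qquad 0\le h\le\pi/2,$$
have least energy among $H^1$ maps of this form. This is a harmonic join in the sense of Smith [S]; see also [D].

**Theorem D.** *There is $m_0$ with the following property. Let $m\ge m_0$ and $m-3\le i\le m+2$, and put $n=m+3-i$ and $j=i-2$. Then $J$ is smooth, and every $q\in L^\infty(S^m)$ satisfies*
$$\lambda_i(q)\le\bar q+\mathcal E(J).$$
*Equality holds if and only if $q=\mathrm{const}-|dJ|^2$ after a rotation.*

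Together with the sharp cases of (1), Theorems C and D determine $\Lambda_i(S^m)$ for all $i\le m+3$ when $m$ is large. We do not compute $m(L)$ or $m_0$.

Finally, we remove the restriction on the position in the cluster from [EM, Theorem 1.3]. As in [EM], $q$ is *critical* if, for every bounded $v$ of mean zero, the one-sided derivatives of $\lambda_i(q+tv)$ at $t=0$ have nonpositive product.

**Theorem E.** *Let $\lambda_i(q)$ be the $a$-th member of a cluster of $N$ equal eigenvalues, and put $r=\min(a,N+1-a)$. Then $q$ is critical for $\lambda_i$ if and only if every subspace of codimension $r-1$ in the eigenspace contains functions $f_l$ with $\sum f_l^2=1$.*

This last result is elementary. A related necessary condition appears in [V1].

## 2. Tools

Fix $q$ and $i$. Let $\phi_1>0,\phi_2,\dots$ be orthonormal eigenfunctions. For scalar or vector functions put
$$Q(v)=\int|dv|^2+(q-\lambda_i(q))|v|^2.$$
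Call $v$ *admissible* if its components are orthogonal to $\phi_1,\dots,\phi_{i-1}$. Then $Q(v)\ge0$, with equality only if $-\Delta v+qv=\lambda_i(q)v$. If $|v|=1$, then
$$Q(v)=\mathcal E(v)-(\lambda_i(q)-\bar q).$$
So an admissible sphere-valued $v$ gives $\lambda_i(q)-\bar q\le\mathcal E(v)$. If equality holds, multiplying the equation by $v$ gives $q=\lambda_i(q)-|dv|^2$.

For a smooth sphere-valued map $u$, let $\operatorname{ind}u$ be the number of negative eigenvalues of $\mathcal L_u=-\Delta-|du|^2$. Then
$$\operatorname{ind}u\le i-1\quad\Longrightarrow\quad\lambda_i(q)-\bar q\ge\mathcal E(u)\ \text{ for }q=-|du|^2.\tag{2}$$

We find admissible maps by a topological argument in the tradition of Hersch [H]; compare [V1].

**Lemma 1.** *Let $\mathrm{Gr}$ be the Grassmannian of $n$-planes in $\mathbb R^{n+j}$.*

*(a) Any $j$ continuous maps $X_1,\dots,X_j$ on $\mathrm{Gr}$ with $X_l(E)\in E$ have a common zero.*

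*(b) Let $X_0,\dots,X_j$ be continuous on $\{(E,a):E\in \mathrm{Gr},\ a\in E,\ |a|\le1\}$, with $X_l(E,a)\in E$. Suppose $X_0(E,a)$ is a positive multiple of $a$ whenever $|a|=1$. Then they have a common zero, and $|a|<1$ there.*

*Proof.* In each case we have a section of a vector bundle whose rank equals the dimension of the compact base. The parity of the number of zeros of a transverse section is invariant under homotopies without boundary zeros.

Fix orthonormal vectors $e_1,\dots,e_j$. Consider the model section $X_l=\mathrm{pr}_Ee_l$, together with $X_0=a$ in case (b). It vanishes only at $E_0=\{e_1,\dots,e_j\}^\perp$, $a=0$. If $E$ is the graph of $S:E_0\to E_0^\perp$, then $\mathrm{pr}_Ee_l=S^*e_l+O(|S|^2)$, so this zero is nondegenerate. The linear homotopy from the given section to the model has no boundary zeros. ∎

For $|a|\le1$ and $|z|=1$, $z\neq -a$, put
$$T_a(z)=a+\frac{1-|a|^2}{|z+a|^2}(z+a).$$
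For $|a|<1$ this is a conformal diffeomorphism of the unit sphere. For $|a|=1$ it is the constant $a$. Part (b) of the next lemma is due to El Soufi [E].

**Lemma 2.** *Let $|a|<1$.*

*(a) On $S^p$ with $p\ge2$, one has $\mathcal E(T_a)\le p$.*

*(b) If $u$ is a smooth nonconstant harmonic map on $S^m$, $m\ge3$, and $a\ne0$, then $\mathcal E(u\circ T_a)<\mathcal E(u)$.*

*Proof.* Part (a) follows from $\int|dT_a|^p=p^{p/2}$ and Hölder's inequality.

For (b), put $|a|=\tanh(t/2)$, $\ell(z)=-z\cdot a/|a|$ and $g(\ell)=(\cosh t+\ell\sinh t)^{2-m}$. A change of variables gives $\mathcal E(u\circ T_a)=\int g|du|^2$. Also $\partial_tg=(1-\ell^2)g'-(m-2)\ell g$. Apply the stationarity identity $\int|du|^2\operatorname{div}Y=2\int\langle du^*du,\nabla Y\rangle$ to $Y=g\nabla\ell$. It gives
$$\frac d{dt}\int g|du|^2=2\int g'\,|du(\nabla\ell)|^2.$$
For $t>0$ this is negative, since $g'<0$ and $du(\nabla\ell)\equiv0$ would make $u$ constant. ∎

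We also use three standard facts.

* The $k$-th eigenfunction of a Sturm–Liouville problem has exactly $k-1$ interior zeros.
* A Schrödinger operator with a positive supersolution on an open set is nonnegative on functions supported there.
* A continuous $H^1$ map that is harmonic off closed submanifolds of codimension at least two is smooth and harmonic. Indeed, those sets have zero capacity, and continuous weakly harmonic maps are smooth.

## 3. The maps $\Phi$ and $U$

In §§3–5 we assume $3\le m\le6$ and put $p=m-1$.

**The map $\Phi$.** With $s=\log|x|$, the harmonic map equation is
$$F''+(m-2)F'=p\sin F\cos F.\tag{3}$$
The origin is a saddle with exponents $1$ and $-p$. Take the solution with $e^{-s}F\to1$ as $s\to-\infty$.

The function $\xi_F=p\sin^2F-F'^2$ tends to $0$ at $-\infty$ and satisfies $\xi_F'=2(m-2)F'^2$. Hence $\xi_F>0$, so $0<F<\pi$ and the orbit converges to the equilibrium $(\pi/2,0)$. This equilibrium is a focus, because $(m-2)^2<4(m-1)$. So $F'$ has a first zero. There $F''<0$, and thus the value $\alpha_m$ of $F$ at this point lies in $(\pi/2,\pi)$.

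Translate $s$ so that this zero is $s=0$. Then $\Phi$ is smooth on $\overline{\mathbb B}$, satisfies the Neumann condition, and solves $\mathcal L_\Phi\Phi=0$.

**The map $U$.** Put $\kappa(s)=(m-2)\tanh s$. The equation is
$$f''-\kappa f'=p\sin f\cos f.\tag{4}$$
We use shooting, as in [BC]. For $b\ge2$ let $f_b$ be the solution with $e^{-s}f_b\to b$ at $-\infty$. The function $y(s)=f_b(s-\log b)$ solves
$$y''+(m-2)y'-py=p(\sin y\cos y-y)+(m-2)(1+\tanh(s-\log b))y'.$$
If $y,y'=O(e^s)$, the right side is $O(e^{3s})$, uniformly in $b\in[2,\infty]$. Variation of constants and the contraction principle therefore give existence. They also give continuous dependence on $b\in[2,\infty]$ in each norm $\sup_{s\le S}e^{-s}(|y|+|y'|)$.

We have $f_2=2\arctan e^s$. At $b=\infty$ we get the solution of (3), whose derivative changes sign. So the set of $b$ with $f_b'>0$ on $(-\infty,0]$ is nonempty, bounded, and open in $[2,\infty)$. Let $f$ correspond to its supremum.

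Then $f'\ge0$ on $(-\infty,0]$, and $f'$ vanishes somewhere in that interval. At an interior zero we would have $f'=f''=0$, which makes $f$ constant. Thus $f'>0$ on $(-\infty,0)$ and $f'(0)=0$. By uniqueness, $f$ is even.

The function $\xi_f=p\sin^2f-f'^2$ satisfies $\xi_f'=-2\kappa f'^2$, so
$$\xi_f(r)=\int_r^\infty2\kappa f'^2\,ds>0\qquad(r\ge0).\tag{5}$$
Hence $0<f<\pi$. Since $f''(0)<0$, we have $f(0)>\pi/2$. The map $U$ is Lipschitz and harmonic off the poles, so it is smooth.

**Lemma 3.** *We have $\operatorname{ind}\Phi=1$ and $\operatorname{ind}U=2$. The kernel of $\mathcal L_U$ is spanned by the components of $U$.*

*Proof.* Expand in spherical harmonics of degree $l$ on $S^{m-1}$. For $l=1$, the functions $\sin F$ and $\sin f$ are positive zero modes, hence ground states. Therefore the sectors $l\ge2$ are strictly positive. For $l=0$, the zero mode $\cos F$ has one zero, and the zero mode $\cos f$ has two. ∎

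## 4. Proof of Theorem A

Take $i=3$. For $e\in S^m$ use the coordinates $z=\operatorname{sech}s\;\omega+\tanh s\;e$, with $\omega\perp e$. Let $\mathcal Z_e$ be the space of $H^1$ functions depending only on $s$. On this space define
$$Q_e(A)=Q(A)+p\int A^2\cosh^2s=Q(A\omega).$$
This is finite by Hardy's inequality.

**Step 1: there is an axis $e$ with $Q_e\ge0$ on $\mathcal Z_e$.**

Let $A_e\ge0$ minimize $Q_e$ on $\mathcal Z_e$ subject to $\int A^2=1$. It is a Sturm–Liouville ground state, so it is unique. In particular it depends only on the hyperplane $E=e^\perp$.

It depends continuously on $e$ in $L^2$. Indeed, let $e_k\to e$, and move the axes to $e$ by rotations tending to the identity. The rotated potentials are uniformly bounded and converge to $q$ in $L^1$. The rotated minimizers are bounded in $H^1$, and each of their $L^2$ limit points is a nonnegative minimizer for $Q_e$.

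Apply Lemma 1(b), with $n=m$ and $j=1$, to
$$X_l(E,a)=\int\phi_{l+1}\,A_e\,T_a(\omega),\qquad l=0,1.$$
These maps are continuous up to $|a|=1$ by dominated convergence. For $|a|=1$ we have $X_0=(\int\phi_1A_e)\,a$. So $A_eT_a(\omega)$ is admissible for some $e$ and some $a\perp e$ with $|a|<1$. By Lemma 2(a),
$$0\le Q(A_eT_a(\omega))=Q(A_e)+\mathcal E(T_a)\int A_e^2\cosh^2s\le Q_e(A_e).\tag{6}$$
Fix this $e$ and $a$.

**Step 2: a trial map.**

On $\mathcal Z_e$, the form $Q$ is a Sturm–Liouville form, with the potential averaged over $\omega$. Its third eigenvalue is nonnegative by min-max. Let $s_1<s_2$ be the zeros of its third eigenfunction. That eigenfunction is a Dirichlet ground state on each of its nodal domains. Hence $Q\ge0$ on the functions in $\mathcal Z_e$ that vanish at $s_1$ and $s_2$.

Let $r_0>0$ satisfy $f(r_0)=\pi/2$. Define
$$c=\frac{s_1+s_2}2,\qquad t=\frac{s_2-s_1}2-r_0,\qquad g(s)=f\big((|s-c|-t)_+\big).$$
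Then $\cos g$ vanishes at $s_1$ and $s_2$. So the Lipschitz map $v=(\sin g\,\omega,\cos g)$ satisfies
$$\mathcal E(v)-(\lambda_3(q)-\bar q)=Q_e(\sin g)+Q(\cos g)\ge0,\tag{7}$$
and both terms in the sum are nonnegative.

**Step 3: $\mathcal E(v)\le\mathcal E(U)$, with equality only if $c=t=0$.**

Put $w=\operatorname{sech}^{m-2}s$, so that $w'=-\kappa w$. Up to a fixed positive factor, $\mathcal E(v)$ equals
$$I(g)=\int_{\mathbb R}(g'^2+p\sin^2g)\,w\,ds=\int_{\mathbb R}\Big(2g'^2+\xi_f\big((|s-c|-t)_+\big)\Big)w\,ds.$$
For $r>0$ define
$$\psi_r(\tau)=w(\tau)+\kappa(r)\int_0^\tau w\,ds.$$
Substitute $r=|s-c|-t$ in the first term of $I(g)$. Use (5) and Fubini's theorem in the second. Since $w$ is even, we get
$$I(g)=\int_{\max(0,-t)}^\infty2f'(r)^2\,\big[\psi_r(r+t+c)+\psi_r(r+t-c)\big]\,dr.$$
Now $\psi_r'(\tau)=(\kappa(r)-\kappa(\tau))w(\tau)$, and $\kappa$ is strictly increasing. So $\psi_r$ has its unique maximum on $\mathbb R$ at $\tau=r$, and $\psi_r(r)>0$. Therefore
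$$I(g)\le\int_0^\infty4f'(r)^2\psi_r(r)\,dr=I(f),$$
with equality only if $c=t=0$.

With (7), this proves the inequality of Theorem A. By (2) and Lemma 3, the potential $-|dU|^2$ attains it.

**Step 4: uniqueness.**

Suppose equality holds for $q$. Then $g=f$, and (7) gives $Q_e(\sin f)=0$. So $A_e$ is a multiple of $\sin f$, and equality holds throughout (6). Thus $\sin f\;T_a(\omega)$ solves the eigenvalue equation. Take the scalar product of that equation with $T_a(\omega)$ and compare with $\mathcal L_U(\sin f\,\omega)=0$. This gives
$$q-\lambda_3(q)=-|dU|^2+\big(p-|dT_a|^2(\omega)\big)\cosh^2s.$$
Since $q$ is bounded, the last term vanishes.

Finally, let $u$ be a smooth harmonic map realizing $\Lambda_3$, that is, $\operatorname{ind}u\le2$ and $\mathcal E(u)=\Lambda_3$. By (2) and the equality case, $|du|^2=|dU|^2$ after a rotation. By Lemma 3, $u=SU$ for a linear map $S$. The image of $U$ contains an open subset of $S^m$ and $|SU|=1$, so $S$ is isometric. ∎

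## 5. Proof of Theorem B

Following Weinberger [W], extend $\Phi$ to $\mathbb R^m$ by setting $F=\alpha_m$ for $s\ge0$. The extension is Lipschitz and has two properties.

First, $|d\Phi|^2=e^{-2s}(F'^2+p\sin^2F)$ is strictly decreasing in $s=\log|x|$. This is clear for $s\geq0$. For $s<0$, equation (3) gives
$$\frac d{ds}|d\Phi|^2=-2pe^{-2s}\big[(F'-\sin F\cos F)^2+\sin^4F\big]<0.$$

Second, on both sides of $s=0$,
$$(e^{(m-2)s}\xi_F)'=(m-2)e^{(m-2)s}(F'^2+p\sin^2F).$$
Here $\xi_F$ is continuous, increases strictly for $s<0$, and equals $p\sin^2\alpha_m$ for $s\ge0$.

Put $\Phi_{a,R}(x)=\Phi((x-a)/R)$. Since $|\Omega|=|\mathbb B|$, the two properties give, for all $a\in\mathbb R^m$ and $R>0$,
$$\int_\Omega|d\Phi_{a,R}|^2dx\le\int_{a+\mathbb B}|d\Phi_{a,R}|^2dx=\frac{m|\mathbb B|}{m-2}\,\xi_F(-\log R)\le C_m|\mathbb B|.\tag{8}$$

Let $\mu$ be nonatomic, and write $\int\Phi_{a,R}\,d\mu=(Y,Z)\in\mathbb R^m\times\mathbb R$. Choose $\rho$ with $\overline\Omega\subset\{|x|<\rho\}$.

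* If $|a|=\rho$, then $Y\cdot a<0$, because $\sin F>0$.
* If $R_1$ is large, then $Z>0$ for $R=R_1$ and all $|a|\le\rho$.
* If $R_0$ is small, then $Z<0$ for $R=R_0$ and all $a$. This is because $\cos\alpha_m<0$ and $\sup_a\mu(a+R\mathbb B)\to0$ as $R\to0$.

So $(-Y,Z)$ has degree one on the cylinder $\{|a|\le\rho\}\times[R_0,R_1]$. Hence $\int\Phi_{a,R}\,d\mu=0$ for some $(a,R)$.

With (8), this proves the inequality in part 2. Taking $\mu=\phi_1dx$ proves the inequality in part 1. Both are attained as stated, because $\operatorname{ind}\Phi=1$.

Suppose equality holds in part 1. Then (8) forces $\Omega=a+\mathbb B$ and $R\le1$. Also $v=\Phi_{a,R}$ satisfies $q=\lambda_2(q)-|dv|^2$ and $-\Delta v=|dv|^2v$. If $R<1$, the last component of $v$ is a nonzero constant on a shell where $dv\ne0$, which contradicts this equation. So $R=1$.

The inequality in part 3 follows from part 2 by scaling, with $\mu$ the boundary measure. For sharpness we use the homogenization theorem of [GKL], as stated in [V2, §1]. It gives $C^1$ domains $\Omega^\varepsilon\subset\mathbb B$ with $|\Omega^\varepsilon|\to|\mathbb B|$ and
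$$\sigma_1(\Omega^\varepsilon)|\partial\Omega^\varepsilon|\to\sup_{0\le\mu\in L^1}\nu_1(\mathbb B,\mu)\mu(\mathbb B).$$
By part 2, this supremum is $C_m|\mathbb B|$. ∎

## 6. Proof of Theorem C

In this section $c$ and $C$ denote positive constants depending only on $L$, and $m$ is large in terms of $L$.

Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$ on $S^m$, with eigenvalue $\mu_l=l(l+m-1)$. Give $\mathcal P=\bigoplus_{l\le L}\mathcal H_l$ the $L^2$ inner product, and let $D=\dim\mathcal P$. Then $\mathcal H_L$ has codimension $k$ in $\mathcal P$. As $m\to\infty$, we have $D\sim m^L/L!$ and $k=O(m^{L-1})$.

Define $K:S^m\to\mathcal P$ by $\langle K(z),\phi\rangle=D^{-1/2}\phi(z)$. Then $|K|=1$ and $\int K\otimes K=D^{-1}\mathrm{Id}$. For a subspace $W\subset\mathcal P$ of codimension $k$, with orthogonal projection $\Pi$, put
$$G=\Pi K,\qquad\varrho=|G|^2,\qquad u_W=G/|G|.$$
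Since $\varrho$ is a nonzero polynomial, $u_W$ is defined almost everywhere. It takes values in the unit sphere of $W$. By dominated convergence it depends continuously on $W$ in $L^2$. For $W=\mathcal H_L$ it is the standard eigenmap, with $|du_W|^2\equiv\mu_L$.

**Proposition 4.** *There is $m(L)$ such that, for $m\ge m(L)$ and every $W$, we have $u_W\in H^1$ and $\mathcal E(u_W)\le\mu_L$. Equality holds only for $W=\mathcal H_L$.*

Theorem C follows at once. Lemma 1(a), applied to $X_l(W)=\int\phi_lu_W$ for $l=1,\dots,k$, gives a map $u_W$ that is admissible for $i=k+1$. So $\lambda_{k+1}(q)-\bar q\le\mu_L$. If equality holds, then $W=\mathcal H_L$, and $q=\lambda_{k+1}(q)-|du_W|^2$ is constant.

The proof of Proposition 4 uses two inequalities whose constants do not depend on the dimension.

* **Hypercontractivity** [MW]. On $S^m$, one has $\|e^{t\Delta}\phi\|_4\le\|\phi\|_2$ if $e^{2mt}\ge3$. Hence polynomials of degree at most $d$ satisfy
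$$\|\phi\|_4\le3^{d^2/2}\|\phi\|_2.\tag{9}$$
By Minkowski's inequality, the same holds for vector-valued polynomials.
* **The Carbery–Wright inequality** [CW]. If $\phi\ne0$ is a polynomial of degree at most $d$ and $\gamma$ is a nondegenerate Gaussian vector, then $\mathbb P\big(|\phi(\gamma)|\le t\,\mathbb E|\phi(\gamma)|\big)\le C_0d\,t^{1/d}$. The constant $C_0$ is absolute.

*Proof of Proposition 4.* Let $\Pi_0$ be the projection onto $\mathcal H_L$, and put $\Pi'=\mathrm{Id}-\Pi_0$. Define $\eta\ge0$ by $\eta^2=D^{-1}\operatorname{tr}(\Pi\Pi')$. Since $\Pi$ and $\Pi_0$ have equal rank,
$$\|\Pi-\Pi_0\|_{HS}^2=2D\eta^2.$$
Also $\bar\varrho=1-k/D=|\Pi_0K(z)|^2$ for all $z$.

**Step 1: $\int\varrho^{-4}\le C$.**

Choose $16L$ disjoint blocks of $\lfloor(m+1)/(16L)\rfloor$ coordinates. Let $\mathcal B_\beta\subset\mathcal H_L$ consist of the homogeneous harmonic polynomials of degree $L$ in the variables of block $\beta$. These spaces are mutually orthogonal, as one sees by averaging over the rotations of one block. Each has dimension at least $cD$.

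Since $k=o(D)$, the space $W_\beta=W\cap\mathcal B_\beta$ also has dimension at least $cD$. Let $\varrho_\beta$ be $D^{-1}$ times the sum of the squares of an orthonormal basis of $W_\beta$. It is a nonnegative homogeneous polynomial of degree $2L$ in block $\beta$, and $\int\varrho_\beta\ge c$. On the sphere,
$$\varrho\ge\sum_\beta\varrho_\beta\ge\prod_\beta\varrho_\beta^{1/(16L)},\qquad\text{so}\qquad\varrho^{-4}\le\Psi:=\prod_\beta\varrho_\beta^{-1/(4L)}.$$

Let $\gamma$ be a centered Gaussian vector in $\mathbb R^{m+1}$ with covariance $\mathrm{Id}/(m+1)$. Jensen's inequality gives $\mathbb E|\gamma|^{2L}\ge1$ and $\mathbb E|\gamma|^{-8L}\ge1$. By homogeneity, $\mathbb E\varrho_\beta(\gamma)\ge c$ and $\int\Psi\le\mathbb E\Psi(\gamma)$.

The Carbery–Wright inequality gives $\mathbb P(\varrho_\beta(\gamma)\le t)\le Ct^{1/(2L)}$. Hence $\mathbb E\,\varrho_\beta(\gamma)^{-1/(4L)}\le C$. The blocks are independent, so $\mathbb E\Psi(\gamma)\le C$.

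In particular $u_W\in H^1$, since the maps $G/\sqrt{\varrho+\varepsilon}$ have energy at most $\int|dG|^2/\varrho<\infty$.

**Step 2: $\|\varrho-\bar\varrho\|_2\le Cm^{-1/4}\eta$.**

Put $Z(z,z')=\langle K(z),K(z')\rangle$. Then $\int Z(z,\cdot)^2=1/D$, so (9) gives $\iint Z^4\le CD^{-2}$.

The integral operator $T$ with kernel $Z^2$ commutes with rotations. It therefore acts on $\mathcal H_l$ as a scalar $t_l$, and
$$t_l^2\dim\mathcal H_l\le\|T\|_{HS}^2\le CD^{-2}.$$
For $l\ge1$ we have $\dim\mathcal H_l>m$, so $|t_l|\le CD^{-1}m^{-1/2}$.

The function $g=\varrho-\bar\varrho=\langle K,(\Pi-\Pi_0)K\rangle$ has mean zero. Thus
$$\|g\|_2^2=\Big\langle\Pi-\Pi_0,\int g\,K\otimes K\Big\rangle_{HS}\le\sqrt{2D}\,\eta\,\langle g,Tg\rangle^{1/2}\le Cm^{-1/4}\eta\,\|g\|_2.$$

**Step 3: the energy.**

Let $N=\mu_L+\Delta$, acting on $\mathcal P$. It vanishes on $\mathcal H_L$, and its other eigenvalues lie in $[m,Cm]$. We have $\Delta G=-\mu_LG+H$, where $H=\Pi NK$. Moreover,
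$$\int\langle G,H\rangle=D^{-1}\operatorname{tr}(\Pi N)\ge m\eta^2,\qquad\|H\|_2^2=D^{-1}\operatorname{tr}(\Pi N^2)\le Cm^2\eta^2.$$
Where $\varrho>0$,
$$|du_W|^2=\frac{|dG|^2}\varrho-\frac{|d\varrho|^2}{4\varrho^2},\qquad|dG|^2=\tfrac12\Delta\varrho+\mu_L\varrho-\langle G,H\rangle.$$
Also $\int\Delta\varrho/\varrho=\int|d\varrho|^2/\varrho^2$. To justify this, replace $\varrho$ by $\varrho+\varepsilon$ and let $\varepsilon\to0$, using Step 1. Therefore
$$\mathcal E(u_W)=\mu_L+\frac14\int\frac{|d\varrho|^2}{\varrho^2}-\int\frac{\langle G,H\rangle}\varrho.\tag{10}$$

The tangential gradient of $\varrho$ is a polynomial map of degree at most $2L+1$. By (9) and Steps 1 and 2,
$$\int\frac{|d\varrho|^2}{\varrho^2}\le\|d\varrho\|_4^2\,\|\varrho^{-1}\|_4^2\le C\mu_{2L}\|g\|_2^2\le Cm^{1/2}\eta^2.$$
Since $|G|\le1$, the same estimates give
$$\bar\varrho\int\frac{\langle G,H\rangle}\varrho=\int\langle G,H\rangle-\int\frac{\langle G,H\rangle g}\varrho\ge m\eta^2-\|H\|_2\|g\|_4\|\varrho^{-1}\|_4\ge(m-Cm^{3/4})\eta^2.$$
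As $0<\bar\varrho\le1$, formula (10) yields $\mathcal E(u_W)\le\mu_L-\frac m2\eta^2$ for large $m$. Finally, $\eta=0$ only if $W=\mathcal H_L$. ∎

## 7. Proof of Theorem D

Here $1\le n\le6$ and $n+j=m+1$. Choose $m_0$ so that $j\ge6$ and $j-1\ge m(2)$. Put
$$P=\frac{n-1}{\cos^2\theta},\qquad R=\frac{2j}{\sin^2\theta},\qquad w=\cos^{n-1}\theta\,\sin^{j-1}\theta.$$

### 7.1. Existence and smoothness of $J$

Up to a constant factor, the energy is
$$\int_0^{\pi/2}(h'^2+P\cos^2h+R\sin^2h)\,w\,d\theta.$$
For $n=1$, the condition $J\in H^1$ also requires $h(\pi/2)=\pi/2$. A minimizer with $0\le h\le\pi/2$ exists by the direct method. Folding a real-valued competitor into $[0,\pi/2]$ by reflections preserves its energy. So the minimizer solves
$$(wh')'=w(R-P)\sin h\cos h.\tag{11}$$

The minimizer is not $h\equiv\pi/2$. The second variation there in the direction $\cos\theta$ is a positive multiple of $\int(m-R)\cos^2\theta\,w\,d\theta$. This is negative, because $R\ge2j>m$.

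The minimizer is not $h\equiv0$ either. For $n\le2$ that map is not in $H^1$. For $3\le n\le6$, the number $n-1$ exceeds the sharp Hardy constant $(n-2)^2/4$. So the second variation $\int(\phi'^2+(R-P)\phi^2)w\,d\theta$ is negative for some $\phi$ supported near $\pi/2$.

By uniqueness for (11), we have $0<h<\pi/2$ on the open interval.

The flux $wh'$ is monotone near each endpoint. Finite energy forces it to tend to $0$ at $\theta=0$, and also at $\pi/2$ if $n\ge2$. The function $R-P$ is positive if $n=1$. Otherwise it changes sign once, from positive to negative. Hence $h'>0$.

If $h(0+)>0$, integrating (11) gives $h'\ge c/\theta$ near $0$, which is impossible because $h$ is bounded. The same argument gives $h(\pi/2-)=\pi/2$ for $n\ge2$. So $J$ is continuous. For $n=1$ it is smooth across $\{x=0\}$, by odd reflection of $\pi/2-h$. By the last standard fact in §2, $J$ is smooth and harmonic.

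### 7.2. The index of $J$ is at most $j+1$

Put $A=\cos h$, $B=\sin h$ and $\mathcal L=\mathcal L_J$. The equation $\mathcal LJ=0$ reads
$$\mathcal LA=-PA,\qquad\mathcal LB=-RB.$$
Expand in spherical harmonics of bidegree $(l_1,l_2)$ in $(\hat x,\hat y)$. For $n=1$, the index $l_1\in\{0,1\}$ records parity in $x$.

Positivity of $A$ shows that all sectors with $l_1\ge1$ are nonnegative. Positivity of $B$ shows the same for $l_2\ge2$. The sector $(0,1)$ has multiplicity $j$, and its form dominates that of $(0,0)$.

It therefore suffices to find $\theta_*$ such that $\mathcal L\ge0$ on functions of $\theta$ vanishing at $\theta_*$. For $n=1$, take $\theta_*=\pi/2$ and use $\mathcal LA=0$. Now assume $n\ge2$.

**Claim.** *The function $\tan h/\tan^2\theta$ is nonincreasing.*

Let a dot denote differentiation in $\sigma=\log\tan\theta$, and put $\zeta=\frac{d}{d\sigma}\log\tan h$. We must show that $\zeta\le2$.

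The linear equation for $B$ has a regular singular point at $\theta=0$, with exponents $2$ and $-j$. The equation for $A$ has one at $\pi/2$, with exponents $1$ and $1-n$. Since $A$ and $B$ are bounded, $\zeta\to2$ as $\sigma\to-\infty$, and $\zeta\to1$ as $\sigma\to+\infty$.

Put $b=(j-2)\cos^2\theta-(n-2)\sin^2\theta$. Equation (11) becomes
$$\dot\zeta=-\zeta^2\cos2h-b\zeta+2j\cos^2\theta-(n-1)\sin^2\theta.$$
With $\tau=\sin^2h/\sin^2\theta$ and $\tau_*=(7-n)/8<1$, this is
$$\dot\zeta=-\big[(\zeta+2)\cos2h+b\big](\zeta-2)+8(\tau-\tau_*)\sin^2\theta.\tag{12}$$
Also $\dot\tau/\tau=2\zeta\cos^2h-2\cos^2\theta$, which is positive wherever $\zeta\ge2$ and $\tau<1$.

Suppose $(\sigma_1,\sigma_2)$ is a component of $\{\zeta>2\}$. Then $\sigma_2<\infty$ and $\dot\zeta(\sigma_2)\le0$, so $\tau(\sigma_2)\le\tau_*$ by (12). Going backwards from $\sigma_2$, we see that $\tau$ is strictly increasing and below $\tau_*$ on the whole component.

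If $\sigma_1$ is finite, (12) gives $\dot\zeta(\sigma_1)<0$, which is impossible. If $\sigma_1=-\infty$, the bracket in (12) tends to $j+2>0$, so $\dot\zeta<0$ near $-\infty$. This contradicts $\zeta>2$ and $\zeta(-\infty)=2$. The claim is proved.

Now let $\theta_*$ be the point where $P=R$. Put $t_*=\tan h(\theta_*)$ and $\beta=B-t_*A$. Since $h$ is increasing, $\beta$ has the sign of $\theta-\theta_*$. Moreover,
$$\mathcal L\beta=PA\Big(t_*-\frac RP\tan h\Big).$$
By the claim, $\frac RP\tan h$ is nonincreasing, and it equals $t_*$ at $\theta_*$. So $|\beta|$ is a positive supersolution on each side of $\theta_*$.

The sets $\{x=0\}$ and $\{y=0\}$ have zero capacity. Hence $\mathcal L\ge0$ on all $H^1$ functions of $\theta$ that vanish at $\theta_*$. This proves $\operatorname{ind}J\le j+1=i-1$.

### 7.3. The upper bound

For an $n$-plane $E\subset\mathbb R^{m+1}$, use the splitting $(x,y)\in E\oplus E^\perp$. Write the corresponding join as $J_E=(A\hat x,B\,\mathrm{Ver}(\hat y))$. We make its two blocks admissible one after the other.

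First apply Lemma 1(b) to
$$X_l(E,a)=\int\phi_{l+1}\,(A\hat x)\circ T_a,\qquad l=0,\dots,j.$$
These maps are continuous by dominated convergence. For $a\in E$ with $|a|=1$, we have $(A\hat x)\circ T_a=a$. So there are $E$ and $a\in E$, with $|a|<1$, such that $(A\hat x)\circ T_a$ is admissible. Fix them.

Since $a\in E$, the map $T_a$ preserves $\hat y$ and commutes with $O(E^\perp)$. Hence $B_a=B\circ T_a$ does not depend on $\hat y$. Also $B_a/|y|$ is bounded.

Next take the maps $u_W$ of §6 on the unit sphere $S^{j-1}$ of $E^\perp$, with $L=2$. There $k=j+1$, $\mu_2=2j$ and $u_{\mathcal H_2}=\mathrm{Ver}$. Apply Lemma 1(a) to the maps $W\mapsto\int\phi_lB_au_W(\hat y)$, for $l=1,\dots,j+1$. It gives $W$ such that
$$v=\big((A\hat x)\circ T_a,\ B_a\,u_W(\hat y)\big)$$
is admissible. This map is sphere-valued. By Proposition 4 and Lemma 2(b),
$$\lambda_i(q)-\bar q\le\mathcal E(v)=\mathcal E(J_E\circ T_a)+\big(\mathcal E(u_W)-2j\big)\int\frac{B_a^2}{|y|^2}\le\mathcal E(J).$$

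Equality forces $a=0$ and $W=\mathcal H_2$. Then $v=J_E$ and $q=\lambda_i(q)-|dJ_E|^2$. Conversely, this potential attains equality, by (2) and §7.2. ∎

## 8. Proof of Theorem E

For bounded $v$ of mean zero, let $\gamma_1(v)\le\dots\le\gamma_N(v)$ be the eigenvalues of the form $f\mapsto\int vf^2$ on the eigenspace. By [EM, Lemma 2.1], these are the derivatives at $t=0$ of the $N$ analytic eigenvalue branches of $-\Delta+q+tv$ through $\lambda_i(q)$. So the right and left derivatives of $\lambda_i(q+tv)$ are $\gamma_a(v)$ and $\gamma_{N+1-a}(v)$.

Thus $q$ is critical exactly when $\gamma_r(v)\le0\le\gamma_{N+1-r}(v)$ for all $v$. Since $\gamma_r(-v)=-\gamma_{N+1-r}(v)$, this is the same as $\gamma_r(v)\le0$ for all $v$. By min-max, it means that none of these forms is positive definite on a subspace $S$ of codimension $r-1$.

Fix such a subspace $S$. If it contains functions with $\sum f_l^2=1$, then $\sum\int vf_l^2=0$, so no form is positive definite on $S$.

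Otherwise, the compact convex set $\{\sum f_l^2:f_l\in S,\ \sum\|f_l\|_2^2=1\}\subset L^1$ does not contain $1$. As in [EM], separation gives $v\in L^\infty$ with $\int vf^2>\bar v$ for all unit vectors $f\in S$. The form of $v-\bar v$ is then positive definite on $S$. ∎
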